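# Normal State Magnetotransport of the Large-M t-J Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the large-$M$ solution of the t-J model with random exchange, and expanding its dc conductivity in closed hopping paths, we calculate the resistivity, Hall angle and magnetoresistance analytically for $(\delta t)^2/J\ll T\ll J$, at doping $\delta$ and arbitrary orbital field. A single layer has $\rho\propto T$ and $\cot\theta_H\propto T^2$ on the honeycomb lattice and on the square lattice with staggered flux $\pm\pi/2$, but not on the plain square lattice. Its magnetoresistance generically varies as $T^{-2}$. When a hole-doped layer is paired with an electron-doped layer of suitably shifted flux, a particle-hole symmetry removes this term. The magnetoresistance is then $T^{-3}$ on the square lattice and $T^{-4}$ on the honeycomb lattice. In the latter case $\Delta\rho/\rho=\zeta\tan^2\theta_H$, with $\zeta$ independent of temperature and field. One microscopic Hamiltonian thus gives all three anomalous transport laws, without a second relaxation time.

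## I. Introduction

Four properties characterize the normal state of the cuprates near optimal doping:

a) The resistivity $\rho$ is linear in $T$ [1].

b) The Hall angle obeys $\cot\theta_H\propto T^2$ [2].

c) The magnetoresistance $\Delta\rho/\rho\propto B^2T^{-n}$ has $n$ between 3 and 4. It violates Kohler's rule, which requires $n=2$, and roughly follows the modified rule $\Delta\rho/\rho\propto\tan^2\theta_H$ [3].

d) The copper nuclear relaxation is not of Korringa form.

Liu [4] proposed that the t-J model has these properties because its holes move in a strong staggered magnetic field, and obtained $n\simeq3$ when $\rho\propto T$. That argument uses successive Hartree-Fock decouplings without a small parameter, and it takes the two relaxation rates from another theory. Properties a)–c) have also been described by two-lifetime phenomenology [5], by a scaling ansatz [6], and by spin-fluctuation approximations with vertex corrections [7].

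Controlled results are more limited. The numerical solution of a large-$N$ Yukawa-Sachdev-Ye-Kitaev lattice gives $\rho\propto T$ with $\cot\theta_H\propto T^\alpha$, where $\alpha\lesssim1.5$ at criticality, to first order in $B$ [8]. Monte Carlo studies of the Hubbard model find $\cot\theta_H\sim T^2$ in a narrow parameter range [9,10], and find Kohler's rule obeyed [11]. Zhang and Devereaux relate the Hall powers to flux-enclosing loops, but note that the observed powers lie outside the range where their high-temperature expansion is controlled [12]. Ahn *et al.* realize a) and b) in a holographic model [13]. Their Eq. (8) implies $n=3$, so the modified Kohler rule fails there. We know of no earlier controlled derivation of a), b) and the modified Kohler rule from one lattice Hamiltonian.

In this paper we give such a derivation. We start from the model of Parcollet and Georges [14], for which a) and d) are known, and use the old idea that an incoherent Hall current comes from interference around closed paths [15]. We obtain the following leading powers, together with their amplitudes.

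| System | $\rho$ | $\cot\theta_H$ | $\Delta\rho/\rho$ |
|---|---|---|---|
| Square layer | $T$ | $T$ | $T^{-1}$ |
| Staggered-flux square layer | $T$ | $T^2$ | $T^{-2}$ |
| Honeycomb layer | $T$ | $T^2$ | $T^{-2}$; $O(T^{-3})$ at one doping |
| Staggered-flux square pair | $T$ | $T^2$ | $T^{-3}$ |
| Honeycomb pair | $T$ | $T^2$ | $T^{-4}\propto\tan^2\theta_H$ |

## II. Slave boson representation and the large-M saddle point

We set $\hbar=k_B=1$ and take unit bond length. The SU($M$) t-J model on $N$ sites is

$$
H=-\frac{2t}{M}\sum_{\langle ij\rangle\alpha}\left(u_{ij}c^\dagger_{i\alpha}c_{j\alpha}+\text{h.c.}\right)+\frac1{\sqrt{NM}}\sum_{i<j}\sum_{\alpha\beta}J_{ij}S_i^{\alpha\beta}S_j^{\beta\alpha},\tag{1}
$$

$$
c^\dagger_{i\alpha}=f^\dagger_{i\alpha}b_i,\qquad \sum_\alpha f^\dagger_{i\alpha}f_{i\alpha}+b_i^\dagger b_i=\frac M2 .\tag{2}
$$

Here $S_i^{\alpha\beta}$ is the traceless part of $f^\dagger_{i\alpha}f_{i\beta}$. For $M=2$, Eq. (2) forbids double occupation. The $J_{ij}$ connect all pairs of sites and are independent Gaussians of zero mean and variance $J^2$ [16].

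The hopping connects nearest neighbors of a planar lattice. Its phases $u_{ij}$, taken counterclockwise around a face, multiply to $e^{-i(\phi+\Phi)}$. Here $\phi$ is $eB$ times the area of the face, and $\Phi$ is a fixed background flux. We omit the Zeeman coupling. We consider three lattices:

- the square lattice with $\Phi=0$;
- the square lattice with a checkerboard $\Phi=\pm\pi/2$;
- the honeycomb lattice with $\Phi=0$.

In each case, up to gauge transformations, all sites are equivalent and each is the center of a nontrivial rotation symmetry. A fourfold or sixfold rotation about a face makes the conductivity isotropic.

We take $N\to\infty$ and then $M\to\infty$. At the uniform paramagnetic saddle point $b_i^2=M\delta/2$, and the fermions have the hopping matrix $h_{ij}=-t_*u_{ij}$ with $t_*=\delta t$. Their self-energy is local [14,16]:

$$
G=(g^{-1}-h)^{-1},\qquad g^{-1}=i\omega_n+\mu-\Sigma,\qquad \Sigma(\tau)=-J^2G_{ii}(\tau)^2G_{ii}(-\tau).\tag{3}
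$$

The parameter $\mu$ fixes the filling at $(1-\delta)/2$. For $t_*=0$ and $\omega,T\ll J$, the retarded solution is [17]

$$
g_0(\omega)=\frac{-ie^{-i\theta}}{\sqrt{2\pi T}}\left(\frac{\pi}{J^2\cos2\theta}\right)^{1/4}F(y),\qquad F(y)=\frac{\Gamma(\frac14-iy)}{\Gamma(\frac34-iy)},\tag{4}
$$

$$
y=\frac{\omega}{2\pi T}-\mathcal E,\qquad \tanh\pi\mathcal E=\tan\theta,\qquad \delta=\frac{2\theta}\pi+\frac{\sin2\theta}2 .\tag{5}
$$

For $T\ll J$ the term $i\omega_n$ drops out of (3). After rescaling, the equations at fixed $\delta$ and $\phi$ depend only on [14,18]

$$
\epsilon=\frac{t_*^2}{2JT\sqrt{\pi\cos2\theta}} .\tag{6}
$$

We work in this scaling limit, with $\epsilon\ll1$. As in Refs. [14,18], we use the uniform saddle point and expand it in $t_*$ about (4), each pair of hops bringing a factor $\epsilon$. This standard large-$M$ framework is our input, and we do not examine competing ordered states.

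We first establish the properties of (4) that will fix the transport amplitudes. Write $F=\gamma e^{i\psi}$. The reflection formula gives $F=\pi^{-1}|\Gamma(\frac14+iy)|^2\sin(\frac\pi4+i\pi y)$, so that

$$
\tan\psi=\tanh\pi y,\qquad s\equiv\cos2\psi=\operatorname{sech}2\pi y,\qquad d\psi=\pi s\,dy .\tag{7}
$$

All $\psi$ integrals run over $(-\pi/4,\pi/4)$ unless stated otherwise, and $\gamma$ is even in $\psi$.

Define the phase $\eta$ by $g=-i|g|e^{-i\eta}$. For $g=g_0$ we have $\eta=\theta-\psi$ and $t_*^2|g|^2=\epsilon\gamma^2$. Equations (5) and (7) give $\cos^2\eta=s\cos2\theta\cosh^2(\omega/2T)$. Hence, with $n_F$ the Fermi function,

$$
(-n_F')\cos^2\eta\;d\omega=\tfrac12\cos2\theta\;d\psi .\tag{8}
$$

The thermal weight is therefore uniform in $\psi$ at every doping.

Two integrals can be done exactly. Barnes' first lemma gives

$$
\int\gamma^2d\psi=\frac1{2\pi}\int_{-\infty}^\infty|\Gamma(\tfrac14+iy)|^4dy=\frac{\Gamma(\frac12)^4}{\Gamma(1)}=\pi^2 .\tag{9}
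$$

For the second, let $I=\int\gamma^6d\psi$, and let $\langle\cdots\rangle$ be the average with weight $\gamma^6d\psi/I$. The function $F^6$ is analytic in the upper half plane and decays there as $|y|^{-3}$, so $\int F^6dy=0$. Since $\cos6\psi=s(4s^2-3)$, this means

$$
\langle s^2\rangle=\tfrac34,\qquad\langle\cos4\psi\rangle=\tfrac12 .\tag{10}
$$

We also need bounds on $\kappa=\langle s\rangle$. Put $u=4y>0$. The product formula for $|\Gamma|^2$ gives

$$
-\frac{d\ln\gamma^2}{du}=\sum_{k\ge0}\left[\frac{2u}{(4k+1)^2+u^2}-\frac{2u}{(4k+3)^2+u^2}\right]>\frac{16u}{(1+u^2)(9+u^2)},\tag{11}
$$

so $\gamma$ decreases with $|\psi|$. On the other hand,

$$
-\frac{d\ln(1+s)}{du}=\frac\pi2\,\frac{\tanh(\pi u/2)}{1+\cosh(\pi u/2)}<\frac{5u/2}{2+\frac65u^2+\frac14u^4}.
$$

This is smaller than the last expression in (11), because $\frac{19}2-\frac{29}5u^2+\frac32u^4>0$. Thus $\gamma^2/(1+s)$ also decreases with $|\psi|$.

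Now $P(s)=(1-s)(2s-1)$ is positive for $\frac12<s<1$ and negative for $s<\frac12$. For any positive weight $w$ such that $w/(1+s)^3$ decreases with $|\psi|$, it follows that

$$
\int wP\,d\psi\ \ge\ \frac{w}{(1+s)^3}\bigg|_{s=1/2}\int(1+s)^3P\,d\psi\ >0,\tag{12}
$$

since the last integral equals $\frac4{15}-\frac\pi{16}$. Taking $w=\gamma^6$ and using (10) gives $3\kappa-\frac52>0$. Together with $\kappa^2<\langle s^2\rangle$, this proves

$$
\frac56<\kappa<\frac{\sqrt3}2 .\tag{13}
$$

## III. Transport property of the normal state

We begin with a formula for the conductivity that holds at the saddle point for any field. Write the lesser self-energy in a steady state as $\Sigma_i^<=i\Lambda n_i(\omega)$, where $\Lambda=-2\,\mathrm{Im}\,\Sigma^R$. Because $\Sigma$ is local, the equation $G^<=G^R\Sigma^<G^A$ is that of free fermions with a reservoir of occupation $n_i$ at each site. The hopping current leaving site $i$ is then given by the multiterminal formula [19]

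$$
I_i=-\frac{Me}{2\pi}\int d\omega\sum_j\mathcal T_{ij}(n_i-n_j),\qquad\mathcal T_{ij}=\Lambda^2|G^R_{ij}|^2 .\tag{14}
$$

Apply the voltages $V_i=-\mathbf E\cdot\mathbf r_i$. To first order, $n_i=n_F(\omega+eV_i)+\mathbf E\cdot\mathbf w_i(\omega)$. The lattice-periodic vector $\mathbf w_i$ is fixed by self-consistency and contains the vertex corrections. It must be invariant under the rotation about site $i$, so it vanishes. This is the real-space form of the argument in Ref. [20]. Changes of $\mathcal T_{ij}$, including those due to the condensate and the constraint field, multiply $n_i-n_j$ and are of second order.

The same symmetry gives $I_i=0$ in the bulk. We treat the edge sites as contacts having the bulk value of $\Sigma^R$. The mean current density in a sample of area $\mathcal A$ is $-\mathcal A^{-1}\sum_i\mathbf r_iI_i$. With complex site coordinates $z_i$, this gives

$$
\sigma\equiv\sigma_{xx}+i\sigma_{xy}=\frac{Me^2}{4\pi\mathcal A}\int d\omega\,(-n_F')\sum_{ij}\mathcal T_{ij}\,\bar z_i(z_i-z_j).\tag{15}
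$$

Insert $G=\sum_kg^{k+1}h^k$, which converges for small $\epsilon$, and use $\Lambda^2|g|^2=4\cos^2\eta$:

$$
\sum_{ij}\mathcal T_{ij}\bar z_i(z_i-z_j)=4\cos^2\eta\sum_Ch(C)\sum_{k=1}^{\ell-1}g^k\bar g^{\,\ell-k}\,\bar z_k(z_k-z_0).\tag{16}
$$

Here $C=(z_0,\dots,z_\ell=z_0)$ runs over closed walks, and $h(C)$ is the product of their hopping amplitudes. Summing over the starting point of a walk replaces $\bar z_k(z_k-z_0)$ by $\frac12D_k+iS_k$, where

$$
D_k=\sum_{r=0}^{\ell-1}|z_{r+k}-z_r|^2=D_{\ell-k},\qquad S_k=\mathrm{Im}\sum_{r=0}^{\ell-1}\bar z_rz_{r+k}=-S_{\ell-k}.\tag{17}
$$

Both quantities are translation invariant, so the edges drop out as $\mathcal A\to\infty$.

The shortest walk crosses one bond and returns. With $n_b$ bonds per unit area, Eqs. (8) and (9) give

$$
\sigma_0=Me^2n_b\frac{\sqrt{\pi\cos2\theta}}{4}\,\frac{t_*^2}{JT}.\tag{18}
$$

This is the known linear resistivity [14,18].

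Next take a polygon with $2p$ edges that encloses $m$ faces and zero net background flux, and that occurs $\nu$ times per bond. For $k=p-j$ we have $g^k\bar g^{2p-k}=|g|^{2p}(-1)^je^{2ij\eta}$. The two orientations therefore contribute in proportion to $e^{\mp im\phi}(K/2\mp Q)$, where

$$
K(\eta)=\sum_{|j|<p}(-1)^jD_{p-j}\cos2j\eta,\qquad Q(\eta)=\sum_{|j|<p}(-1)^jS_{p-j}\sin2j\eta .\tag{19}
$$

Setting $g=g_0$ and using (8), we obtain the contribution of the polygon:

$$
\frac{\sigma_{\rm polygon}}{\sigma_0}=\frac{\nu\,\epsilon^{p-1}}{\pi^2}\int d\psi\,\gamma^{2p}\left[K(\theta-\psi)\cos m\phi+2iQ(\theta-\psi)\sin m\phi\right].\tag{20}
$$

We need five polygons, whose data follow directly from (17).

| Polygon | $p$ | $m$ | $\nu$ | $D_1,\dots,D_p$ | $S_1,\dots,S_{p-1}$ |
|---|---|---|---|---|---|
| $1\times1$ square | 2 | 1 | 1/2 | 4, 8 | 2 |
| $1\times2$ rectangle | 3 | 2 | 1 | 6, 16, 22 | 4, 4 |
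| $2\times2$ square | 4 | 4 | 1/2 | 8, 24, 40, 48 | not needed |
| Hexagon | 3 | 1 | 1/3 | 6, 18, 24 | $3\sqrt3,\ 3\sqrt3$ |
| Double hexagon | 5 | 2 | 1 | 10, 30, 52, 72, 82 | not needed |

As a check on sign and normalization, the $1\times1$ square gives, at weak field,

$$
\sigma_{xy}=-\frac8\pi Me^3Bt_*^4\int d\omega\,(-n_F')(\mathrm{Im}\,g)^2\,\mathrm{Im}(g^2).
$$

This agrees, per flavor, with the $t_*^4$ term of the Kubo formula in Eqs. (12b) and (14) of Ref. [8].

We must now show that these polygons dominate, even though $g$ itself depends on the field. Iterating (3) expands $g-g_0$ in the closed walks that make up $G_{ii}$. Every term of $\sigma$ is thus a product of one walk from (16), of length at least two, and any number of self-energy walks. If their total length is $\ell$ and their total signed area is $m$, the term is of order $\epsilon^{\ell/2}$ and proportional to $e^{-im\phi}$. Pairing each walk with its reverse gives

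$$
\sigma(\phi)=\sum_{m\ge0}(a_m\cos m\phi+ib_m\sin m\phi),\qquad a_0=\sigma_0[1+O(\epsilon)],\tag{21}
$$

with real $a_m$ and $b_m$. Any closed walk decomposes into polygons and retraced bonds, and their lengths and areas add. This leads to the following counting.

a) On the plain square lattice, the only field-dependent term of length four is the $1\times1$ square.

b) With staggered flux, a translation by one site reverses $\Phi$. A walk of odd area has background phase $\pm i$ and cancels against its translate. This also holds for $G_{ii}$, which equals its lattice average. A walk of nonzero even area needs at least six steps, so a term of length at most eight contains at most one such walk. Hence $m=2$ starts with the $1\times2$ rectangle, $m=4$ starts with the $2\times2$ square, and higher harmonics need at least ten steps.

c) On the honeycomb lattice, the only polygons with at most ten edges are the hexagon and the double hexagon. A term of length at most ten contains at most one of them. Hence $m=1$ starts with the hexagon, $m=2$ starts with the double hexagon, and higher harmonics need at least twelve steps.

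In every case an additional walk or retraced bond costs another factor $\epsilon$. The leading term of each harmonic listed is therefore exactly (20). Below, $\simeq$ means that the remainder is higher by one power of $\epsilon$.

Consider first a single layer. We use $\tan\theta_H=\sigma_{xy}/\sigma_{xx}$ and $\rho=\mathrm{Re}(1/\sigma)$, and abbreviate $c=\cos2\theta$. The plain square lattice has $K=8(1-\cos2\eta)$ and $Q=-4\sin2\eta$, so

$$
\tan\theta_H\simeq-\frac{4\epsilon}{\pi^2}\sin2\theta\sin\phi\int\gamma^4s\,d\psi,\qquad
\frac{\Delta\rho}\rho\simeq\frac{4\epsilon}{\pi^2}(1-\cos\phi)\int\gamma^4(1-cs)\,d\psi .\tag{22}
$$

Both integrals are positive. Thus $\cot\theta_H\propto T$, and there is no Hall anomaly.

For both polygons with six edges, $Q$ is proportional to $\sin4\eta-\sin2\eta$. By (10),

$$
Y\equiv\int\gamma^6(\sin4\eta-\sin2\eta)\,d\psi=I\sin2\theta\,(c-\kappa).\tag{23}
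$$

By (13), $Y>0$ for $0<\theta\le\pi/12$, that is, for $0<\delta\le5/12$. The staggered-flux square lattice then has

$$
\tan\theta_H\simeq\frac{16Y}{\pi^2}\epsilon^2\sin2\phi,\qquad
\frac{\Delta\rho}\rho\simeq\frac{4I}{\pi^2}(3c^2-8\kappa c+4)\,\epsilon^2(1-\cos2\phi),\tag{24}
$$

and the honeycomb lattice has

$$
\tan\theta_H\simeq\frac{4\sqrt3\,Y}{\pi^2}\epsilon^2\sin\phi,\qquad
\frac{\Delta\rho}\rho\simeq\frac{4I}{\pi^2}\left(c^2-3\kappa c+\tfrac32\right)\epsilon^2(1-\cos\phi).\tag{25}
$$

Since $\epsilon\propto1/T$, both layers have $\cot\theta_H\propto T^2$ and a positive weak-field Hall coefficient proportional to $1/T$.

The quadratic in (24) exceeds $(2-\sqrt3c)^2$ by (13), so that layer has $n=2$ at every doping. The quadratic in (25) equals $\frac52-3\kappa<0$ at $c=1$ and $\frac32-2\kappa^2>0$ at $c=\kappa$. It therefore vanishes at exactly one doping $\delta_*$, where $\kappa<c<1$ and so $Y>0$. At $\delta_*$, a single honeycomb layer has $\rho\propto T$, $\cot\theta_H\propto T^2$ and $n\ge3$.

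We now remove the $T^{-2}$ term at all dopings by a symmetry. Add in parallel a second layer with the same $t$ and $J$ but with electron doping $\delta$, so that the pair is half filled. Give it an extra background flux $\phi_0$ per face. We choose $\phi_0=\pi$ for the honeycomb lattice. For the staggered square lattice we choose $\phi_0=\pi/2$, which produces a checkerboard of fluxes $0$ and $\pi$. In both cases the second layer needs only real hoppings $\pm t$.

The transformation $c_{i\alpha}\to\pm c^\dagger_{i\alpha}$, with opposite signs on the two sublattices, maps the second layer to the hole-doped model (1). It preserves the exchange and reverses the charge and all fluxes. The conductivity is quadratic in the charge, so that of the second layer is $\sigma(-\phi-\phi_0)$. All harmonics present have $\sin m\phi_0=0$. Therefore, exactly,

$$
\sigma_{\rm pair}=\sum_m\left[(1+\cos m\phi_0)\,a_m\cos m\phi+i(1-\cos m\phi_0)\,b_m\sin m\phi\right].\tag{26}
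$$

The lowest field-dependent harmonic doubles in $\sigma_{xy}$ and cancels from $\sigma_{xx}$ to all orders in $\epsilon$. The resistivity remains linear in $T$, and the Hall angles in (24) and (25) are unchanged. The magnetoresistance comes from the next harmonic and from inverting the tensor.

Let $L_8(\theta)$ and $L_{10}(\theta)$ denote $\int\gamma^{2p}K(\theta-\psi)\,d\psi$ for the $2\times2$ square and the double hexagon. For the square pair, $\sigma_{\rm pair}/2=a_0+ib_2\sin2\phi+a_4\cos4\phi+\cdots$, and

$$
\frac{\Delta\rho}\rho\simeq\frac{L_8(\theta)}{\pi^2}\,\epsilon^3\sin^22\phi .\tag{27}
$$

For the honeycomb pair, $\sigma_{\rm pair}/2=a_0+ib_1\sin\phi+a_2\cos2\phi+\cdots$. Here $a_2/a_0$ and $(b_1/a_0)^2$ are of the same order, and

$$
\frac{\Delta\rho}\rho\simeq\left[\frac{2a_2}{a_0}-\frac{b_1^2}{a_0^2}\right]\sin^2\phi\simeq\left[\frac{2L_{10}(\theta)}{\pi^2}-\frac{48Y^2}{\pi^4}\right]\epsilon^4\sin^2\phi .\tag{28}
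$$

It remains to show that these two amplitudes do not vanish. For the $2\times2$ square, $K(\psi)=32sP(s)$. The weight $w=s\gamma^8$ satisfies the condition of (12), so $L_8(0)>0$.

For the double hexagon,

$$
K(\psi)=82-144\cos2\psi+104\cos4\psi-60\cos6\psi+20\cos8\psi .
$$

This function changes sign, but its primitive does not. With $v=1-\cos2\psi$ and $0<\psi\le\pi/4$,

$$
\frac1{\sin2\psi}\int_0^\psi K\,d\psi'=41\,\frac{2\psi}{\sin2\psi}-(40+22v-20v^2+20v^3).\tag{29}
$$

The series $2\psi/\sin2\psi=\sum_{k\ge0}k!\,v^k/(2k+1)!!$ has positive terms. Keeping only $1+\frac13v+\frac2{15}v^2+\frac2{35}v^3$ bounds (29) from below by

$$
(1-v)(1-4v)^2+\tfrac23v+\tfrac{22}{15}v^2-\tfrac{58}{35}v^3 .
$$

This is positive on $0\le v\le1$, since $\frac23+\frac{22}{15}>\frac{58}{35}$. The weight $\gamma^{10}$ decreases to zero at $\psi=\pi/4$, so integration by parts gives $L_{10}(0)>0$.

Since $Y(0)=0$, the amplitudes in (27) and (28) are both positive at $\theta=0$. They are trigonometric polynomials in $\theta$. They are therefore positive throughout an interval of small doping, and nonzero at all but finitely many dopings.

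The square pair thus has $n=3$. The honeycomb pair has

$$
\rho\propto T,\qquad\cot\theta_H\propto T^2,\qquad\frac{\Delta\rho}\rho\simeq\zeta\tan^2\theta_H\propto T^{-4},\qquad\zeta=\frac{\pi^2L_{10}(\theta)}{24Y^2}-1 .\tag{30}
$$

This is our main result. The number $\zeta$ depends only on the doping, and the relation holds at any flux $\phi$.

## IV. Magnetic property of the normal state

The same saddle point determines the nuclear relaxation. The local spin correlation function is $\chi(\tau)=-G_{ii}(\tau)G_{ii}(-\tau)$. For a local hyperfine coupling, Eqs. (8) and (9) give

$$
\frac1{T_1}\propto T\lim_{\omega\to0}\frac{\chi''(\omega)}\omega=\frac T\pi\int d\omega\,(-n_F')(\mathrm{Im}\,G_{ii})^2\simeq\frac{\sqrt{\pi\cos2\theta}}{4J}.\tag{31}
$$

This temperature-independent, non-Korringa rate is known [14,16]. It does not depend on the lattice, the background flux or the sign of the doping, so it accompanies every transport law of Section III. Comparison with (18) gives $\rho\propto T_1T$. The model has no oxygen orbitals, and we make no statement about the oxygen relaxation discussed in Ref. [4].

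## V. Discussion and Conclusion

We have calculated the magnetotransport of the large-$M$ t-J model in its incoherent regime. There is only one self-energy, and its frequency dependence is governed by the single scale $T$. The different powers arise because each hop costs a factor $T^{-1/2}$, and each response needs a different number of hops. In the honeycomb pair, conduction needs two, the Hall current needs six, and the magnetoconductivity needs ten. The modified Kohler rule expresses the fact that two hexagons sharing an edge have perimeter $6+6-2$.

These results make part of Liu's proposal precise. A staggered flux of $\pi/2$ does change $\cot\theta_H$ from $T$ to $T^2$ while leaving $\rho\propto T$, because it cancels the shortest loop. By itself, however, it gives $n=2$, in agreement with Kohler's rule. The value $n=3$ follows once the symmetry (26) is added. The value $n=4$, which Ref. [4] obtained only together with $\rho\propto T^2$, occurs here with a linear resistivity.

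The calculation has definite limits. It uses $M=\infty$ and infinite-range random exchange, and the background fluxes are imposed rather than generated by antiferromagnetic correlations. It applies for $(\delta t)^2/J\ll T\ll J$, and does not describe the ground state. The pairs are constructed to have the symmetry (26). A small relative mismatch $r$ between the layers restores a magnetoresistance of order $r\epsilon^2$, so (27) requires $r\ll\epsilon$ and (30) requires $r\ll\epsilon^2$. We therefore do not claim to have solved the spin-1/2 nearest-neighbor model or to have identified the mechanism in the cuprates. What we have shown is that properties a)–d), including the modified Kohler rule, hold together in a controlled limit of a microscopic t-J Hamiltonian.
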